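\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nS}{\mathcal{S}}
\newcommand{\nC}{\mathcal{C}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Self-affine tiles and permutohedra]{On self-affine tiles that are topological permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an expanding $m\times m$ integer matrix and let $T$ be a self-affine tile satisfying $MT=T+\{0,v,\ldots,(|\det M|-1)v\}$. Assume that the coefficients of the characteristic polynomial of $M$ increase strictly from the leading to the constant term, or that the constant term is negative and all other coefficients are positive. Then $T$ has at least $2^{m+1}-2$ neighbors. We prove that, in the case of equality, a homeomorphism of $\R^m$ carries the lattice tiling by permutohedra to the lattice tiling by $T$. In particular, $T$ is a tame ball and every nonempty intersection of tiles is a closed cell. For $m=3$ this settles the remaining cases of a conjecture of Thuswaldner and Zhang. In every dimension we give inequalities for the coefficients which guarantee that there are $2^{m+1}-2$ neighbors. The proofs use no recognition theorem for manifolds.
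\end{abstract}
\maketitle

\section{Introduction}

Fix $m\ge2$ and an $m\times m$ integer matrix $M$ that is \emph{expanding}, meaning that it has no eigenvalue in the closed unit disk. For $v\in\Z^m\setminus\{0\}$ consider the \emph{collinear digit set} $\D=\{0,v,\ldots,(|\det M|-1)v\}$. Exactly one nonempty compact set $T=T(M,\D)\subset\R^m$ satisfies
\[
MT=T+\D
\]
(Hutchinson~\cite{Hut}). When its Lebesgue measure is positive, $T$ is a \emph{self-affine tile with collinear digit set}.

In the plane, Bandt and Wang~\cite{BW} related disk-likeness of a tile to its number of neighbors, and Leung and Lau~\cite{LL} determined the disk-like tiles with collinear digit set. In higher dimensions a new difficulty appears: Conner and Thuswaldner~\cite{CT} found a self-affine tile in $\R^3$ that is bounded by a sphere but is not a ball. They also gave a sufficient condition for being a ball that can be tested on individual tiles. Tame balls of arbitrary dimension were obtained by Kamae, Luo, and Tan~\cite{KLT} and by Deng, Liu, and Ngai~\cite{DLN} for diagonal or special triangular matrices with noncollinear digits.

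For collinear digits in $\R^3$, Thuswaldner and Zhang~\cite{TZ1} proved that $\partial T$ is a $2$-sphere if $T$ has $14$ neighbors and $M$ has characteristic polynomial $x^3+Ax^2+Bx+C$ with $1\le A\le B<C$. They conjectured that these tiles are balls \cite[Section~4]{TZ1}. In \cite{TZ2} they confirmed this for $A=1$, leaving open the case $A\ge2$, negative coefficients, and higher dimensions. The main theorem below goes in all three directions.

Some notation is needed to state it. Let $\Z[M,\D]$ be the lattice generated by $v,Mv,\ldots,M^{m-1}v$. The \emph{neighbors} of $T$ are the elements of the finite set
\[
\nS=\{\alpha\in\Z[M,\D]\setminus\{0\};\;T\cap(T+\alpha)\ne\emptyset\}.
\]
The \emph{permutohedron} $\Pi\subset\R^m$ is the Voronoi cell of the lattice $A_m^*$. It is a hexagon for $m=2$ and a truncated octahedron for $m=3$. A \emph{tame ball} is the image of the closed unit ball under a homeomorphism of $\R^m$.

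\begin{theorem}\label{thm:main}
Let $T=T(M,\D)\subset\R^m$ be a self-affine tile with collinear digit set. Suppose that $M$ or $-M$ has characteristic polynomial $\chi(x)=x^m+a_1x^{m-1}+\cdots+a_m$, where
\begin{itemize}
\item[(I)] $1<a_1<a_2<\cdots<a_m$, or
\item[(II)] $a_1,\ldots,a_{m-1}>0$ and $1+a_1+\cdots+a_m<0$.
\end{itemize}
Then $|\nS|\ge2^{m+1}-2$. If $|\nS|=2^{m+1}-2$, there are a homeomorphism $H:\R^m\to\R^m$ and a group isomorphism $\iota:A_m^*\to\Z[M,\D]$ such that
\[
H(\Pi)=T\qquad\text{and}\qquad H(x+z)=H(x)+\iota(z)\quad(x\in\R^m,\ z\in A_m^*).
\]
In this case the following assertions hold.
\begin{enumerate}
\item $T$ is a tame ball and $\partial T$ is a locally flat $(m-1)$-sphere.
\item For distinct $\alpha_1,\ldots,\alpha_\ell\in\nS$, the set $T\cap(T+\alpha_1)\cap\cdots\cap(T+\alpha_\ell)$ is empty or homeomorphic to a closed $(m-\ell)$-ball. The nonempty ones correspond to the ordered partitions of $\{0,\ldots,m\}$ into $\ell+1$ blocks.
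\end{enumerate}
\end{theorem}

For $m=3$ the ordered partitions account for the numbers $14$, $36$, and $24$ in \cite[Theorem~1.1]{TZ1}. Moreover, the conjecture from that paper follows.

\begin{corollary}\label{cor:conj}
Let $T\subset\R^3$ be a self-affine tile with collinear digit set and characteristic polynomial $x^3+Ax^2+Bx+C$, where $1\le A\le B<C$. If $|\nS|=14$, then $T$ is homeomorphic to a closed $3$-ball.
\end{corollary}

Indeed, the characterization of the tiles with $14$ neighbors in \cite{TZ1} forces $A<B$. So (I) holds if $A\ge2$, and the case $A=1$ is \cite[Theorem~1.1]{TZ2}.

The second theorem shows that the hypothesis on $\nS$ is met by large families in every dimension.

\begin{theorem}\label{thm:neigh}
In the setting of Theorem~\ref{thm:main}, each of the following conditions implies $|\nS|=2^{m+1}-2$.
\begin{enumerate}
\item $1\le a_1-1\le a_2-a_1\le\cdots\le a_m-a_{m-1}$.
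\item $1\le a_1\le\cdots\le a_{m-1}$ and $-a_m\ge2(1+a_1+\cdots+a_{m-1})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The companion matrix of a polynomial with (I) or (II) is expanding, by the Enestr\"om--Kakeya theorem or the triangle inequality, respectively. With $v=(1,0,\ldots,0)^t$ the digits form a complete residue system, so they define a tile (Bandt~\cite{Bandt}). Thus, for example, $x^m+2x^{m-1}+\cdots+mx+(m+1)$ and $x^m+\cdots+x-2m$ yield tame balls for every $m$.
\end{remark}

Section~\ref{sec:comb} shows that each intersection of tiles subdivides into a linear chain, as observed for $m=3$ in \cite{TZ1}, and proves Theorem~\ref{thm:neigh}. Section~\ref{sec:top} proves Theorem~\ref{thm:main} by copying the iterated subdivisions into a ball so that their mesh tends to zero. The use of nested partitions goes back to Bing~\cite{Bing} and is central in \cite{TZ1,TZ2}; polyhedral models of tiles appear in \cite{CT}. The main new ingredient is Lemma~\ref{lem:level}. It says that the product structure which a link of a chain inherits from one subdivision can be made transverse to the next one, and this is what rules out horns. Section~\ref{sec:persp} lists questions that remain open.

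\section{Neighbors and multiple intersections}\label{sec:comb}

\subsection{A normal form}
We have $T=\{\sum_{n\ge1}M^{-n}d_n;\,d_n\in\D\}$, and $-\D$ is a translate of $\D$. Hence $T(-M,\D)$ is a translate of $T(M,\D)$, and we may assume that $\chi$ belongs to $M$. The coordinates below are a symmetric variant of those used for shift radix systems (see \cite{BSSST}).

Let $I=\{0,\ldots,m\}$, let $(e_i)_{i\in I}$ be the standard basis of $\R^I$, and put $e_J=\sum_{i\in J}e_i$. Set $V=\R^I/\R e_I$ and let $\Lambda\subset V$ be the image of $\Z^I$. Put $C=|a_m|$ and $a_0=b_0=1$, and define
\[
\begin{array}{lll}
\mu=m,& b_i=a_i-a_{i-1}\quad(1\le i\le m)&\text{in case (I)},\\
\mu=m-1,& b_i=a_i\quad(1\le i<m),\qquad b_m=-\chi(1)&\text{in case (II)}.
\end{array}
\]
In both cases the \emph{weights} $b_i$ are positive integers with sum $C$. We write $b(J)=\sum_{i\in J}b_i$.

Let $\Theta$ be the coordinate permutation $e_0\mapsto e_1\mapsto\cdots\mapsto e_\mu\mapsto e_0$. Let $N$ be the linear map that replaces the coordinate $z_0$ of $z$ by $Cz_0-\sum_{i\ge1}b_iz_i$. Both fix $e_I$, so $M_0=N\Theta$ acts on $V$. We have $M_0e_{i-1}=e_i-b_ie_0$ for $1\le i\le\mu$ and $M_0e_\mu=Ce_0$. Therefore
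\[
e_i=q_i(M_0)e_0,\qquad q_i(x)=x^i+b_1x^{i-1}+\cdots+b_i\qquad(0\le i\le\mu),
\]
and $e_0,M_0e_0,\ldots,M_0^{m-1}e_0$ is a basis of $\Lambda$. Moreover $\chi(M_0)e_0=0$ in $V$, because $\chi=q_0+\cdots+q_m$ in case (I) and $\chi=xq_{m-1}-C$ in case (II). Since $T$ has positive measure, $v,\ldots,M^{m-1}v$ are linearly independent. The isomorphism $M^iv\mapsto M_0^ie_0$ thus allows us to assume
\[
T\subset V,\qquad M=N\Theta,\qquad v=e_0,\qquad\Z[M,\D]=\Lambda.
\]

Let $\phi:\Lambda\to\Lambda$ replace $z_0$ by $\lfloor C^{-1}\sum_ib_iz_i\rfloor$, and let $d(z)\in\{0,\ldots,C-1\}$ be the remainder of $\sum_ib_iz_i$ modulo $C$. Then $z=N\phi(z)+d(z)e_0$, and $(\phi,d)$ is a bijection onto $\Lambda\times\{0,\ldots,C-1\}$. The set equation becomes
\begin{equation}\label{eq:set}
M(T+y)=\bigcup_{\phi(z)=\Theta y}(T+z)\qquad(y\in\Lambda).
\end{equation}
With $i=C-1-d(z)$, the definition of $\phi$ gives, for $J\subset I$,
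\begin{equation}\label{eq:phi}
\phi(z+e_J)=\phi(z)+\begin{cases}e_{J\cup\{0\}},&b(J)>i,\\ e_{J\setminus\{0\}},&b(J)\le i.\end{cases}
\end{equation}

\subsection{The nerve of the permutohedral tiling}\label{sec:nerve}
Put $\nS_0=\{e_J;\,\emptyset\ne J\subsetneq I\}\subset\Lambda$, a set with $2^{m+1}-2$ elements. (For $m=3$ the description of neighbors by binary words was noticed in \cite{TZ2}.) Let $K$ be the simplicial complex with the simplices
\begin{equation}\label{eq:simplex}
\sigma=\{y+e_{J_0},\ldots,y+e_{J_{p-1}}\},\qquad y\in\Lambda,\quad\emptyset=J_0\subsetneq J_1\subsetneq\cdots\subsetneq J_p=I.
\end{equation}
Since $e_J-e_{J'}\notin\nS_0$ for incomparable $J,J'$, a nonempty subset of $\Lambda$ is a simplex exactly if all its nonzero differences lie in $\nS_0$.

If $V$ is identified with $e_I^\perp$, then $\Lambda=A_m^*$ and $K$ is its Delaunay triangulation \cite[Chapter~21]{CS}. Thus $\Pi_\sigma=\bigcap_{z\in\sigma}(\Pi+z)$ is nonempty exactly if $\sigma\in K$. It is then a convex polytope of dimension $m+1-|\sigma|$ with relative boundary $\bigcup_{\rho\supsetneq\sigma}\Pi_\rho$.

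The sets $J_{a+1}\setminus J_a$ in \eqref{eq:simplex} are the \emph{blocks} of $\sigma$. They and their cyclic order do not depend on the base vertex $y$. The following terms apply to any partition of a finite set into blocks. A \emph{part} is a nonempty proper subset of a block. Two parts are \emph{compatible} if one contains the other or if they lie in different blocks. If $X\cup\{j\}$ is a block with $j\notin X\ne\emptyset$, the parts $\{j\}$ and $X$ are the \emph{lower} and the \emph{upper $j$-pole}.

To a part $S\subset J_{a+1}\setminus J_a$ of $\sigma$ we attach the vertex $\sigma[S]=y+e_{J_a}+e_S$. The simplices containing $\sigma$ are obtained by adjoining the vertices of pairwise compatible parts.

\subsection{Subdivision of multiple intersections}
A \emph{child} of $\sigma\in K$ is a simplex that $\phi$ maps bijectively onto $\sigma$.

\begin{lemma}\label{lem:child}
Let $\sigma\in K$ have $p$ blocks, let $X\cup\{0\}$ with $0\notin X$ be one of them, and put $r=b(X)$.

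If $X=\emptyset$, then $\sigma$ has a single child $\rho$. It has the same blocks, and $\phi(\rho[S])=\sigma[S]$ for all parts $S$.

If $X\ne\emptyset$, the children can be listed in lexicographic order as $\rho_{i,a}$ $(0\le i<r$, $0\le a<p)$ followed by $\rho_{r,0}$. The blocks of $\rho_{i,a}$ are those of $\sigma$ with the index $0$ moved forward by $a$ blocks. Moreover:
\begin{enumerate}
\item The union of two distinct children is a simplex exactly if they are consecutive. It then arises from the earlier one by adjoining its upper $0$-pole, and from the later one by adjoining its lower $0$-pole.
\item $\phi(\rho_{0,0}[\{0\}])=\sigma[\{0\}]$ and $\phi(\rho_{r,0}[X])=\sigma[X]$.
\item Let $S$ be a part of $\rho_{i,a}$ that is not a $0$-pole. Then $\phi(\rho_{i,a}[S])$ equals $\sigma[S\cup\{0\}]$ if $S\subset X\cup\{0\}$ and $b(S)>i$, and $\sigma[S\setminus\{0\}]$ otherwise.
\end{enumerate}
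\end{lemma}

\begin{proof}
Choose $y$ in \eqref{eq:simplex} so that $J_1=X\cup\{0\}$. Let $z$ be the vertex of a child with $\phi(z)=y$. It is determined by $i=C-1-d(z)$. Note that $\phi$ is the identity modulo $e_0$.

If $X=\emptyset$, the child has a vertex mapped to $y+e_0$. By \eqref{eq:phi} this vertex is $z+e_0$, and $i=0$. The common neighbors of $z$ and $z+e_0$ in $K$ have the form $z+e_J$ with $0\in J$, and on these $\phi$ is the translation by $y-z$. This proves the first assertion.

Let $X\ne\emptyset$. The $p$ vertices of $\sigma$ are distinct modulo $e_0$. So a child has the same cyclic sequence of blocks as $\sigma$, except that $0$ may be moved forward by some $a\in\{0,\ldots,p-1\}$. By \eqref{eq:phi}, the pair $(i,a)$ defines a child exactly if the first block, counted from $z$, has weight greater than $i$. This means $i\le r$ for $a=0$ and $i<r$ for $a>0$. Assertions (2) and (3) are instances of \eqref{eq:phi}.

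Two distinct children agree modulo $e_0$. If their union is a simplex, it therefore has $p+1$ blocks, one of which is $\{0\}$, and it arises from either child by adjoining a $0$-pole. Such a simplex contains at most two children, and by (2) it contains only one for the two outermost poles. Adjoining the upper pole to $\rho_{i,a}$ places $\{0\}$ directly behind the block that contained $0$. The same simplex results from adjoining the lower pole to $\rho_{i,a+1}$ or, if $a=p-1$, to $\rho_{i+1,0}$, whose base vertex is $z-e_0$. This gives (1).
\end{proof}

For nonempty $\sigma\subset\Lambda$ put $\B_\sigma=\bigcap_{z\in\sigma}(T+z)$.

\begin{lemma}\label{lem:nerve}
We have $T+\Lambda=V$ and $\nS_0\subset\nS$. If $|\nS|=2^{m+1}-2$, then $\B_\sigma\ne\emptyset$ exactly if $\sigma\in K$, and
\begin{equation}\label{eq:setB}
M\B_\sigma=\bigcup_{\rho\text{ child of }\Theta\sigma}\B_\rho\qquad(\sigma\in K).
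\end{equation}
\end{lemma}

\begin{proof}
The closed set $T+\Lambda$ contains $\Lambda$ because $0\in T$, and it is invariant under $M^{-1}$ by \eqref{eq:set}. Hence it equals $V$. For $\sigma=\sigma_0\in K$ choose successively a child $\sigma_{n+1}$ of $\Theta\sigma_n$. By \eqref{eq:set}, the set $M^{-n}\sigma_n$ meets $T+y$ for each $y\in\sigma$, and its diameter tends to $0$. So $\B_\sigma\ne\emptyset$ by compactness, and in particular $\nS_0\subset\nS$. If $\nS=\nS_0$ and $\B_\sigma\neq\emptyset$, all nonzero differences of $\sigma$ lie in $\nS_0$, so $\sigma\in K$. Intersecting the equations \eqref{eq:set} for $y\in\sigma$ now gives \eqref{eq:setB}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neigh}}
Both conditions give $b_0\le\cdots\le b_\mu$. We have to show $\nS\subset\nS_0$. Let $\alpha_0\in\nS$. By the set equation there are $\alpha_n\in\nS\cup\{0\}$ with $\alpha_{n+1}=M\alpha_n+\delta_ne_0$ and $|\delta_n|<C$. By the form of $M$, there is an integer sequence $(u_n)_{n\ge0}$ such that $\alpha_n$ is represented by $(u_{n+\mu},\ldots,u_n)$ in case (I) and by $(u_{n+\mu},\ldots,u_n,0)$ in case (II), and
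\begin{equation}\label{eq:rec}
\Big|Cu_n-\sum_{l=1}^Lc_lu_{n+l}\Big|<C,\qquad\text{where } L=\mu+1,\quad c_l=b_{L-l}.
\end{equation}
This sequence is bounded. In case (II) this holds because $\nS$ is finite. In case (I) we have $\sum c_l=C$, so $u_n$ lies between the least and the greatest of the next $L$ terms. The intervals spanned by $u_n,\ldots,u_{n+\mu}$ therefore increase with $n$, and their lengths are bounded because $\nS$ is finite.

We claim that a bounded integer solution of \eqref{eq:rec} cannot take both signs. Put $s_n=-(u_0+\cdots+u_{n-1})$ and $c_{L+1}=0$. Then
\[
\sum_{l=1}^Lc_lu_{n+l}=\sum_{l=1}^L(c_l-c_{l+1})(s_{n+1}-s_{n+1+l}),\qquad c_l-c_{l+1}\ge0.
\]
Let $s_n^+$ and $s_n^-$ be the maximum and the minimum of $s_{n+1},\ldots,s_{n+L}$. If $s_{n+1}\ge s^+_{n+1}$, then \eqref{eq:rec} gives $u_n\ge0$, and hence $s_n\ge s_n^+$. So all $u_n$ are nonnegative if $s_n\ge s_n^+$ infinitely often. Likewise, all are nonpositive if $s_n\le s_n^-$ infinitely often. Otherwise $s_n^-<s_n<s_n^+$ for all large $n$. Then $s_n^+$ is eventually nondecreasing with $s_n^+<s^+_{n+L}$, so $s_n^+\to\infty$, and in the same way $s_n^-\to-\infty$. This contradicts the boundedness of $(u_n)$ and proves the claim.

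In case (I) the claim applies to $(u_n-w)$ for every $w\in\Z$. Hence the terms differ by at most $1$, and $\alpha_0\in\nS_0$. In case (II) we have $\sum c_l\le C/2$, so $R=\max|u_n|$ satisfies $CR<CR/2+C$. Thus $R\le1$, and the claim again gives $\alpha_0\in\nS_0$. \qed

\section{Topological results}\label{sec:top}

From now on $|\nS|=2^{m+1}-2$. A \emph{$k$-piece} is a set $P=M^{-n}\B_\sigma$, together with the data $n\ge0$ and $\sigma\in K$, where $k=m+1-|\sigma|$. Its \emph{facets} are the $(k-1)$-pieces $F_S=M^{-n}\B_{\sigma\cup\{\sigma[S]\}}$, and $\partial P$ denotes their union. For a ball $Z$, the symbol $\partial Z$ denotes its boundary sphere.

Applying \eqref{eq:setB} $n$ times writes $P$ as the union of a collection $\nC_n(P)$ of $k$-pieces, whose mesh tends to $0$. When subdividing, we rename the indices of $P$ by $\Theta$, so that Lemma~\ref{lem:child} applies directly. Distinct members $P',P''$ of $\nC_n(P)$ satisfy $P'\cap P''\subset\partial P'$. If $F$ is a facet of $P$, then by \eqref{eq:set} the set $F\cap P'$ is the union of those facets of $P'$ whose vertices are mapped by $(\Theta^{-1}\phi)^n$ to the vertex of $F$.

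\begin{proposition}\label{prop:cell}
For each $k$-piece $P$ there is a homeomorphism onto a closed $k$-ball that maps $\partial P$ onto the boundary sphere.
\end{proposition}

The proof is by induction on $k$. For $k=0$ all blocks are singletons, so each $\nC_n(P)$ has one member and $P$ is a point. \emph{In Sections~\ref{sec:model} to~\ref{sec:shrink} we fix $k\ge1$ and assume the proposition in all smaller dimensions.}

Two elementary facts are used throughout. A homeomorphism, or an isotopy, between the boundaries of two balls extends to the balls by coning. Two homeomorphisms between balls that agree on the boundary are isotopic relative to the boundary (Alexander's trick).

\subsection{A model for the pieces}\label{sec:model}
Consider a partition of a finite set $I'$ into blocks, and let $W$ be the quotient of $\R^{I'}$ by the indicator vectors of the blocks. For $u\in W$ and distinct $i,l$ in a common block put
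\[
x_{il}=\frac{1}{1+\exp(u_l-u_i)}=1-x_{li}.
\]
The \emph{model} $\Omega$ is the closure of the set of all vectors $(x_{il})$. A point of $\Omega$ is thus an arrangement of each block on a vertical line, up to translation, in which the gaps between successive elements lie in $[0,\infty]$. We have $x_{il}=1$ exactly if $i$ is infinitely far above $l$. For a single block this is the nonnegative part of the space of Losev and Manin~\cite{LM}.

For a part $S$ of a block $Y$ put
\[
\gamma_S=\max\Big\{0,\min_{i\in S,\ l\in Y\setminus S}(2x_{il}-1)\Big\},\qquad
U_S=\{u\in W;\;u_i>u_l\text{ for }i\in S,\ l\in Y\setminus S\}.
\]
The nonzero $\gamma_S$ record the nonzero gaps. So $(\gamma_S)_S$ maps $\Omega$ homeomorphically onto the set of vectors with entries in $[0,1]$ whose support consists of pairwise compatible parts. Each $u\in W$ is uniquely a positive combination of vectors $e_S$ with pairwise compatible $S$. Hence $\sum\gamma_Se_S$, followed by a radial rescaling, identifies $\Omega$ with the Euclidean unit ball of $W$. Under this identification $\{\gamma_S>0\}$ is the trace of the open convex cone $U_S$. Observe that
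\begin{equation}\label{eq:cones}
e_S\in U_S\cap\overline{U_{S'}}\qquad\text{if $S$ and $S'$ are compatible.}
\end{equation}
The sphere $\partial\Omega$ is the union of the \emph{facets} $\Omega_S=\{\gamma_S=1\}$. Facets have a common point exactly if their parts are pairwise compatible. Their intersection is then the model of the partition obtained by cutting the blocks at these parts.

The next lemma is a form of the known description of a permutohedron as a subdivided prism (cf.~\cite{SU}).

\begin{lemma}\label{lem:prism}
Let $X\cup\{j\}$ be a block with $j\notin X\ne\emptyset$. Let $\Omega^j$ be the model with the index $j$ deleted and $\pi_j:\Omega\to\Omega^j$ the coordinate projection. For numbers $c_i>0$ write $c(S)=\sum_{i\in S}c_i$ and define the \emph{height} $t=\sum_{i\in X}c_ix_{ij}$. Then $(\pi_j,t):\Omega\to\Omega^j\times[0,c(X)]$ is a homeomorphism. The facets of the lower and the upper $j$-pole are $\{t=0\}$ and $\{t=c(X)\}$. For a part $S$ of $\Omega^j$ we have
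\[
\Omega_{S\cup\{j\}}=\Omega^j_S\times[0,c(S)],\qquad\Omega_S=\Omega^j_S\times[c(S),c(X)]\qquad\text{if }S\subset X,
\]
and $\Omega_S=\Omega_S^j\times[0,c(X)]$ otherwise.
\end{lemma}

\begin{proof}
A fiber of $\pi_j$ is the arc traced out as $j$ descends from infinitely far above $X$ to infinitely far below $X$. Along it each $x_{ij}$ increases weakly from $0$ to $1$, and these coordinates separate its points. So the continuous map $(\pi_j,t)$ is bijective. If there is an infinite gap between $S$ and $X\setminus S$, then $j$ is at first infinitely far above $X\setminus S$ and afterwards infinitely far below $S$. Both hold exactly when $t=c(S)$. The other assertions are immediate.
\end{proof}

We also call the two facets $\{t=0\}$ and $\{t=c(X)\}$ the $j$-poles. The union $\pi_j^{-1}(\partial\Omega^j)$ of the other facets is the \emph{$j$-side}.

Let $P$ be a $k$-piece and $\Omega$ the model of its blocks, a $k$-ball. A \emph{chart} is a homeomorphism $\partial P\to\partial\Omega$ that maps each $F_S$ onto $\Omega_S$. By the induction hypothesis, $\partial P$ and $\partial\Omega$ are regular cell complexes with the same face poset. Coning cell by cell shows that charts exist, and that a chart may be prescribed on one facet by any face preserving homeomorphism. With Alexander's trick, the same procedure shows that any two charts are isotopic through charts.

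\begin{lemma}\label{lem:stack}
Let $\nC_1(P)=\{P_1,\ldots,P_n\}$, ordered as in Lemma~\ref{lem:child}, with $n\ge2$. Write $\Omega=\Omega^0\times[0,r]$ by means of the height $t=\sum_{i\in X}b_ix_{i0}$. There are numbers $0=t_0<\cdots<t_n=r$ and an embedding $\kappa:\bigcup_\nu\partial P_\nu\to\Omega$ with the following properties.
\begin{enumerate}
\item Each interval $\Delta_\nu=[t_{\nu-1},t_\nu]$ contains at most one integer.
\item $\kappa$ maps $\partial P_\nu$ onto $\partial(\Omega^0\times\Delta_\nu)$ and the $0$-poles of $P_\nu$ onto the two ends. In a suitable chart of $P_\nu$ its first component is $\pi_0$.
\item $\kappa|_{\partial P}$ is a chart of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose nonintegers $t_1,\ldots,t_{n-1}$ so that the interval of $\rho_{i,0}$ contains $i$. For $a>0$ the interval of $\rho_{i,a}$ then lies in $(i,i+1)$. By Lemma~\ref{lem:prism} with the weights $b$, the model of $\rho_{i,a}$ is the product of $\Omega^0$ and an interval. Map this interval increasingly onto the corresponding $\Delta_\nu$, fixing $i$ if $a=0$. Compose with charts of $P_1,\ldots,P_n$, chosen successively so that the resulting maps agree on the common poles. By Lemma~\ref{lem:child}~(1) this defines an embedding $\kappa$ with (2).

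Let $S$ be a part of $\Omega^0$. Lemma~\ref{lem:child}~(3) tells us to which facets of $P$ the strip $\Omega_S^0\times\Delta_\nu$ of $\rho_{i,a}$ belongs. If $S\not\subset X$, it belongs to $F_S$. If $S\subset X$, $b(S)=i$, and $a=0$, its portion below height $i$ belongs to $F_{S\cup\{0\}}$ and its portion above to $F_S$. In the remaining cases it belongs to $F_{S\cup\{0\}}$ if $b(S)>i$ and to $F_S$ if $b(S)\le i$. Together with Lemma~\ref{lem:child}~(2), this is the description of the facets of $\Omega$ in Lemma~\ref{lem:prism}, and (3) follows.
\end{proof}

\subsection{Towers and shadows}
Let $P$ be a $k$-piece, $Z$ a $k$-ball, and $g:\partial P\to\partial Z$ a homeomorphism. A \emph{splitting} of $g$ consists of an extension of $g$ to an embedding $\bigcup_{P'\in\nC_1(P)}\partial P'\to Z$ and of $k$-balls $Z_{P'}$ with union $Z$ such that $\partial Z_{P'}=g(\partial P')$ and $Z_{P'}\cap Z_{P''}=g(P'\cap P'')$ for $P'\ne P''$. Splittings always exist. If $\nC_1(P)$ has one member, take $Z$ itself. Otherwise transport Lemma~\ref{lem:stack} by an extension $\Omega\to Z$ of $g\kappa^{-1}$.

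Splitting each $g|_{\partial P'}$ in turn, and continuing indefinitely, we obtain a \emph{tower} over $g$. Stopping after $n$ steps gives a \emph{finite tower} with \emph{last balls} $Z_{P'}$, $P'\in\nC_n(P)$. Induction on $n$ shows that distinct $P',P''\in\nC_n(P)$ satisfy
\begin{equation}\label{eq:tower}
Z_{P'}\cap Z_{P''}=g(P'\cap P''),\qquad Z_{P'}\cap\partial Z=g(P'\cap\partial P).
\end{equation}
Our aim is a tower whose mesh tends to $0$. To measure how far a tower is from this near $\partial Z$, define the \emph{shadow} of a compact set $E\subset\partial P$ as the decreasing intersection
\[
\widehat E=\bigcap_{n\ge0}\ \bigcup\{Z_{P'};\;P'\in\nC_n(P),\ P'\cap E\ne\emptyset\}.
\]
It is compact, and taking shadows commutes with finite unions. Since the mesh of $\nC_n(P)$ tends to $0$, \eqref{eq:tower} gives
\begin{equation}\label{eq:shadow}
\widehat E\cap\partial Z=g(E).
\end{equation}

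\begin{definition}
A \emph{problem} consists of $g:\partial P\to\partial Z$ and finitely many \emph{conditions} $(E,U)$, where $E\subset\partial P$ is compact, $U$ is open in $Z$, and $g(E)\subset U$. It is \emph{solvable} if some tower over $g$ satisfies $\widehat E\subset U$ for all conditions.
\end{definition}

If $Z\subset\R^k$, an open subset of $\R^k$ stands for its trace on $Z$.

\begin{lemma}\label{lem:rules}\mbox{}
\begin{enumerate}
\item A problem is solvable if, for some splitting, all the problems $g|_{\partial P'}$ with the conditions $(E\cap P',U\cap Z_{P'})$ are solvable.
\item Let $g_\theta:\partial P\to\partial Z$, $0\le\theta\le1$, be an isotopy with $g_\theta(E)\subset U$ for all conditions. If the problem is solvable for $g_0$, it is solvable for $g_1$.
\item Let $Z\subset\R^k$ be a convex body and $w$ an interior point. Suppose that the sets $U$ of a problem are convex and open in $\R^k$, with $w\in\overline U$. If the problem becomes solvable after deleting some conditions with $w\in U$, then it is solvable.
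\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put the towers together.

For (2), let $Z$ be the unit ball, take a solution for $g_0$, and move it by the homeomorphism
\[
\varrho x\mapsto\varrho\,g_{\theta(\varrho)}g_0^{-1}(x),\qquad\theta(\varrho)=\max\{0,1-(1-\varrho)/\delta\}\qquad(x\in\partial Z,\ 0\le\varrho\le1).
\]
The result is a tower over $g_1$. Only points with $\varrho>1-\delta$ are moved. For small $\delta$, those in $\widehat E$ are close to $g_0(E)$ by \eqref{eq:shadow}. Their images are then close to the compact set $\bigcup_\theta g_\theta(E)\subset U$, and hence lie in $U$.

For (3), take a solution of the smaller problem and move it by $w+\varrho(x-w)\mapsto w+\varrho^n(x-w)$, where $x\in\partial Z$. This homeomorphism fixes $\partial Z$. It maps each $U\cap Z$ into itself, since $U$ is open and convex with $w\in\overline U$. Let $(E,U)$ be a deleted condition. By \eqref{eq:shadow}, the compact set $\widehat E\setminus U$ misses $\partial Z$. For large $n$ it is therefore moved close to $w$, and so into $U$.
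\end{proof}

\subsection{Upright problems}
In this subsection $k\ge2$. Fix a model $D$ of dimension $k-1$, viewed as a Euclidean ball, with its cones $U_\lambda$. A \emph{labeled problem} is a problem of the following kind. The ball is a cylinder $Z=D\times\Delta$ with a compact interval $\Delta$. Some facets $F$ of $P$ carry a \emph{label} $\lambda(F)$, which is a part of $D$, and labeled facets that meet have compatible labels. The conditions are the pairs $(F,U_{\lambda(F)}\times\R)$.

Identify $\partial P$ with $\partial\Omega$ by a chart, and suppose that both $j$-poles are unlabeled for some index $j$ whose block is not a singleton. A \emph{band} is an embedding of the $j$-side into $\partial D\times\R$ with two properties. First, it maps each labeled facet $F$ into $U_{\lambda(F)}\times\R$. Second, it maps the boundaries of the two poles onto the graphs of two continuous functions $f^-<f^+$ on $\partial D$, and the side onto the region between them.

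\begin{lemma}\label{lem:band}
Consider two labeled problems on $P$ with the same labels. If their restrictions to the $j$-side are joined by a path of bands, then both or neither are solvable.
\end{lemma}

\begin{proof}
A band can be normalized to have image $\partial D\times[0,1]$ by an increasing affine map on each vertical line. For the two given problems, this is achieved by an isotopy of $\partial(D\times\Delta)$ along its meridians, under which the points of the band move vertically, followed by a rescaling of $\Delta$. By Lemma~\ref{lem:rules}~(2), solvability is unchanged. The normalized path of bands extends over the poles by coning. At its endpoints this isotopy differs from the normalized problems only inside the poles, which are unlabeled. Alexander's trick and Lemma~\ref{lem:rules}~(2) finish the proof.
\end{proof}

A band is \emph{upright} if its first component is $h\circ\pi_j$ for a homeomorphism $h:\partial\Omega^j\to\partial D$. A labeled problem is \emph{upright} if it restricts to an upright band for some chart and some $j$.

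The solvability of an upright problem depends only on the labels, on $j$, and on $h$. Indeed, a change of chart is a facet preserving isotopy. Moreover, the second component of an upright band is strictly monotone on the fibers of $\pi_j$. After a reflection of $\R$ if necessary, two upright bands with the same $h$ are therefore joined by a linear path of bands.

The direction $j$ of an upright problem need not be the direction $0$ in which $P$ is cut next. The following key lemma reconciles the two.

\begin{lemma}\label{lem:level}
Let $P$ and $\Omega=\Omega^0\times[0,r]$ be as in Lemma~\ref{lem:stack}, identify $\partial P$ with $\partial\Omega$ by $\kappa$, and let $0<\delta<1/2$. For each upright problem on $P$ there is a labeled problem $G$ with the same labels which is solvable exactly if the given one is, and which satisfies
\begin{equation}\label{eq:level}
G(x,t)=(h_t(x),t)\qquad(x\in\partial\Omega^0,\ \delta\le t\le r-\delta)
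\end{equation}
for some homeomorphisms $h_t:\partial\Omega^0\to\partial D$.
\end{lemma}

\begin{proof}
We may assume that the problem is upright in the chart $\kappa$, with data $j$ and $h$. Extend $h$ to a homeomorphism $\Omega^j\to D$. If $j=0$ or if $\{0,j\}$ is a block, then $\pi_j=\pi_0$ and we take $G=(h\circ\pi_0,t)$. Otherwise the blocks of $0$ and $j$, which may coincide, each contain an index other than $0$ and $j$.

\emph{Step 1: Coordinates.} Let $q:\Omega\to Q$ be the projection to the model with $0$ and $j$ deleted, viewed as a Euclidean $(k-2)$-ball. Let $s$ be the mean of the $x_{ij}$ over the indices $i\ne0,j$ in the block of $j$. Put $c=b_j$ if $j\in X$ and $c=0$ otherwise, so that $c\le r-1$. Define
\[
y=\frac1{r-c}\sum_{i\in X\setminus\{j\}}b_ix_{i0},\qquad\text{so that}\qquad t=(r-c)y+c\,x_{j0},
\]
where the last term is absent if $c=0$. By Lemma~\ref{lem:prism} we may identify $\Omega$ with $Q\times[0,1]\times[0,r]$ through $(q,s,t)$, and $\Omega^j$ with $Q\times[0,1]$ so that $\pi_j=(q,y)$.

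As a function of $(q,s,t)$, \emph{the coordinate $y$ is nondecreasing in $s$ and in $t$}. By continuity it suffices to check this in the interior. There, fix the positions $u_i$ with $i\ne0,j$. Then $s$ is a decreasing function of $u_j$, and $y$ is a decreasing function of $u_0$, while $t$ is decreasing in $u_0$ and nondecreasing in $u_j$. So increasing one of $s,t$ while fixing the other cannot increase $u_0$, as claimed.

If $s=0$, then $j$ is infinitely far above the indices $i\ne0,j$ of its block, and for $c>0$ the inequality $y>0$ forces $x_{j0}=1$. The case $s=1$ is symmetric. Hence on $\{s=0\}$ and $\{s=1\}$ the function $y$ equals
\[
y_0(t)=\max\Big\{0,\frac{t-c}{r-c}\Big\}\qquad\text{and}\qquad y_1(t)=\min\Big\{1,\frac t{r-c}\Big\},
\]
respectively. The $j$-poles are $\{s=0,\ t\ge c\}$ and $\{s=1,\ t\le r-c\}$.

\emph{Step 2: A path of bands.} Write $\xi_+=\max\{\xi,0\}$. For small $\eps>0$ and $0\le\theta\le1$ define $\Phi_\theta=(q,\eta_\theta,\zeta_\theta):\Omega\to\Omega^j\times\R$ by
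\begin{align*}
\eta_\theta&=(1-\theta\eps)y+\theta\eps\big((1-s)y_0(t)^2+s\sqrt{y_1(t)}\,\big),\\
\zeta_\theta&=(1-\theta)(t-s)+\theta\big(t-s(\delta-t)_++(1-s)(t-r+\delta)_+\big).
\end{align*}
Each $\Phi_\theta$ is injective. For $\theta=0$ this follows from Lemma~\ref{lem:prism}, because $s-t$ differs from the height $s+cx_{0j}$ by a function of $\pi_j$.

Let $\theta>0$. The function $\eta_\theta$ is nondecreasing in $s$ and $t$. For $0<t<r$ it is strictly increasing in $s$, since then $y_0(t)^2<\sqrt{y_1(t)}$. The function $\zeta_\theta$ is strictly increasing in $t$ and nonincreasing in $s$, and it is strictly decreasing in $s$ for $t\in\{0,r\}$. Suppose that distinct points $(q,s,t)$ and $(q,s',t')$ with $s\le s'$ have the same value of $\zeta_\theta$. Then $s<s'$ and $t\le t'$, and $[t,t']$ contains some $t''\in(0,r)$. Injectivity follows from
\[
\eta_\theta(q,s,t)\le\eta_\theta(q,s,t'')<\eta_\theta(q,s',t'')\le\eta_\theta(q,s',t').
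\]

On the boundary of the rectangle $[0,1]\times[0,r]$, the map $(\eta_\theta,\zeta_\theta)$ does not depend on $q$. Along each of the two segments belonging to the $j$-poles, both coordinates increase strictly, and $\eta_\theta$ runs from $0$ to $1$. On the two remaining arcs $\eta_\theta$ equals $0$ and $1$, respectively. By the Jordan curve theorem and invariance of domain,
\[
\Phi_\theta(\Omega)=Q\times R_\theta,\qquad R_\theta=\{(\eta,\zeta);\;0\le\eta\le1,\ f_\theta^-(\eta)\le\zeta\le f_\theta^+(\eta)\},
\]
with strictly increasing continuous functions $f^-_\theta<f^+_\theta$. The poles are mapped onto the two graphs, and the $j$-side onto the intersection of $Q\times R_\theta$ with $\partial\Omega^j\times\R$. As $|\eta_\theta-y|\le\eps$ and the cones $U_\lambda$ are open, for small $\eps$ the maps $(h\times\mathrm{id})\circ\Phi_\theta$ restrict to a path of bands. It starts at an upright band with the given $h$.

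\emph{Step 3: Extension over the poles.} Write $f^\pm=f_1^\pm$. Then $f^-$ runs from $-\delta$ to $r-c$, and $f^+$ runs from $c$ to $r+\delta$. So for $0\le\zeta\le r$ the section of $Q\times R_1$ at height $\zeta$ is the product of $Q$ and a nondegenerate subinterval of $[0,1]$ that varies continuously with $\zeta$. The boundary of this convex body is the section of $\partial(Q\times R_1)$. Project it from the center of the body onto $\partial\Omega^j=\partial(Q\times[0,1])$. This is a homeomorphism, and it fixes the points that already lie in $\partial\Omega^j$.

Together with the identity on the image of the $j$-side, these projections form a height preserving embedding. Its image is the region of $\partial\Omega^j\times\R$ between the graphs of $\min\{f^-,0\}$ and $\max\{f^+,r\}$. Its domain is $\partial(Q\times R_1)$ without the interiors of two $(k-1)$-balls: the graph of $f^-$ over $Q\times\{f^-\le0\}$ and the graph of $f^+$ over $Q\times\{f^+\ge r\}$. The boundaries of these balls are mapped onto the two bounding graphs of the image. Coning therefore gives a homeomorphism
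\[
\Psi:\partial(Q\times R_1)\to\partial(\Omega^j\times[-1,r+1]).
\]
Put $G=(h\times\mathrm{id})\circ\Psi\circ\Phi_1$. On the $j$-side it is the last band of Step~2, so Lemma~\ref{lem:band} applies. Finally, $\zeta_1$ lies in $[\delta,r-\delta]$ exactly if $t$ does, and then $\zeta_1=t$. This gives \eqref{eq:level}.
\end{proof}

\begin{proposition}\label{prop:upright}
Every upright problem is solvable.
\end{proposition}

\begin{proof}
Define the \emph{depth} of a labeled problem on $P$ as the least $l\ge0$ such that, for each $P'\in\nC_l(P)$, the labeled facets of $P$ meeting $P'$ have pairwise compatible labels. It is finite, because facets with incompatible labels are disjoint compact sets. We use induction on the depth. At depth $0$ all labels are compatible. By \eqref{eq:cones}, the vector $\sum e_\lambda$, summed over the labels, then lies in all the cones involved. So Lemma~\ref{lem:rules}~(3) allows us to delete every condition.

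Let the depth be positive. Each $P'\in\nC_1(P)$ inherits labels: the facets making up $F\cap P'$ receive the label of $F$. The inherited labelings have smaller depth. If $\nC_1(P)$ has one member, it has the same facets as $P$ by Lemma~\ref{lem:child}, and the problem on it is upright. So we may assume the situation of Lemma~\ref{lem:stack}.

Pass to the problem $G$ of Lemma~\ref{lem:level}, with $\delta<\min\{t_1,r-t_{n-1}\}$. For $0<\nu<n$ extend $G$ by coning to a homeomorphism $\Omega^0\times\{t_\nu\}\to D\times\{t_\nu\}$. This is a splitting whose balls are cylinders over $D$. By Lemma~\ref{lem:rules}~(1) it suffices to solve the labeled problem on each $P_\nu$. Poles shared by two consecutive pieces are unlabeled.

Let $1<\nu<n$. Let $t^*$ be the integer in $\Delta_\nu$, or any point of $\Delta_\nu$ if there is none. By Lemma~\ref{lem:prism}, a facet of $P$ that meets $P_\nu$ meets it in the product of a facet of $\Omega^0$ and an interval containing $t^*$. Hence
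\begin{equation}\label{eq:straight}
(x,t)\mapsto\big(h_{(1-\theta)t+\theta t^*}(x),\,t\big)\qquad(0\le\theta\le1)
\end{equation}
is a path of bands on the $0$-side of $P_\nu$. It ends at an upright band. So the problem on $P_\nu$ is solvable by Lemma~\ref{lem:band} and the induction hypothesis.

Now let $\nu=1$; the case $\nu=n$ is symmetric. The lower $0$-pole of $P_1$ is that of $P$, and it may carry a label $\lambda_0$. Delete this label for the moment, which does not increase the depth. Every other facet of $P$ that meets $P_1$ meets it in a full strip $\Omega^0_S\times\Delta_1$. By Lemma~\ref{lem:rules}~(2) we may therefore precompose $G$ with an isotopy of $\partial P_1$ that compresses the side vertically onto $\partial\Omega^0\times[\delta,t_1]$ and enlarges the lower pole. The restriction to the side is then a band. As in \eqref{eq:straight}, with $t^*=t_1$, it is joined to an upright band, and the problem is solvable by induction.

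It remains to restore $\lambda_0$. The strips just mentioned all meet the lower pole, so every label on $P_1$ is compatible with $\lambda_0$. Take an interior point $w$ of the cylinder of $P_1$ whose first component is a positive multiple of $e_{\lambda_0}$. By \eqref{eq:cones}, Lemma~\ref{lem:rules}~(3) applies with this $w$ and restores the deleted condition.
\end{proof}

\subsection{Shrinking the balls of a tower}\label{sec:shrink}
We allow $k=1$ again and remove all restrictions on the open sets.

\begin{lemma}\label{lem:all}
Let $g:\partial P\to\partial Z$ be a homeomorphism, and for each facet $F$ of $P$ let $O_F$ be an open neighborhood of $g(F)$ in $Z$. Then the problem with the conditions $(F,O_F)$ is solvable.
\end{lemma}

\begin{proof}
As long as $\nC_1(P)$ has one member, we pass to that member. This stops after finitely many steps. Indeed, some block has at least two elements, so it meets $\{0,\ldots,\mu\}$, and a power of $\Theta$ moves one of its elements to $0$. We are then in the situation of Lemma~\ref{lem:stack}. By coning we may assume $Z=\Omega^0\times[0,r]$ and $g=\kappa$. Each facet $F$ projects onto an interval $\Delta_F\subset[0,r]$ with integer endpoints, which is a point for the two poles. Let $\Delta_F^\eps$ be its open $\eps$-neighborhood.

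Take $D=\Omega^0$ and give each facet $F_S$ in the $0$-side of $P_\nu$ the label $S\setminus\{0\}$. Then $\kappa|_{\partial P_\nu}$ is upright with $h=\mathrm{id}$, so it is solvable by Proposition~\ref{prop:upright}. (For $k=1$ there are no such facets and nothing is needed.) Let $w=(0,t^*)$, where $t^*$ is interior to $\Delta_\nu$ and, if $\Delta_\nu$ contains an integer, closer than $\eps$ to it. The origin lies in the closure of every cone, and $t^*\in\Delta_F^\eps$ for every facet $F$ of $P$ that meets $P_\nu$. By Lemma~\ref{lem:rules}~(3) we may add the conditions $(F\cap P_\nu,\{t\in\Delta_F^\eps\})$.

Putting the solutions together gives a tower over $\kappa$ with
\[
\widehat F\subset\Omega^0\times\Delta_F^\eps\quad\text{for the poles},\qquad
\widehat F\subset\{\gamma_S>0\}\times\Delta_F^\eps\quad\text{if }\kappa(F)=\Omega_S^0\times\Delta_F,
\]
where the $\gamma_S$ are the coordinates of $\Omega^0$. For $0<\theta\le1$ the homeomorphism $\Xi_\theta((\gamma_S)_S,t)=((\gamma_S^\theta)_S,t)$ of $Z$ preserves every facet. As shadows are compact, for small $\theta$ it moves those of the second kind into $\{\gamma_S>1-\eps\}\times\Delta_F^\eps$. If $\eps$ was chosen small enough, then $\Xi_\theta(\widehat F)\subset O_F$ for all $F$. So the problem is solvable for $\Xi_\theta\circ\kappa$, and by Lemma~\ref{lem:rules}~(2) also for $\kappa$.
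\end{proof}

The argument with concentric shells in the next proof is a standard device of decomposition theory (cf.~\cite{Dav}).

\begin{lemma}\label{lem:small}
For every homeomorphism $g:\partial P\to\partial Z$ and every $\eps>0$ there is a finite tower over $g$ whose last balls have diameter less than $\eps$.
\end{lemma}

\begin{proof}
By uniform continuity we may take $Z$ to be the Euclidean unit ball. Call a last ball of a finite tower \emph{outer} if it meets $\partial Z$.

Any finite tower can be prolonged so that its outer balls are as small as we please. To see this, first prolong it until $g(F)$ is small for every facet $F\subset\partial P$ of a last piece $P'$. This is possible since $g|_{\partial P}$ is uniformly continuous. Apply Lemma~\ref{lem:all} in each $Z_{P'}$ with thin neighborhoods $O_F$. By compactness, after finitely many further steps the ball of any piece $P''$ in the subdivision of $P'$ lies in $O_F$ whenever $P''$ meets $F$. If this ball is outer, then by \eqref{eq:tower} the piece $P''$ meets $P'\cap\partial P$, which is a union of facets $F\subset\partial P$ of $P'$. So the ball is small.

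Fix a large integer $L$ and put $\varrho_0=1/2$. We can now choose successive prolongations $\mathcal T_1,\ldots,\mathcal T_L$ and radii $\varrho_0<\varrho_1<\cdots<\varrho_L<\varrho_{L+1}=1$ as follows. The outer balls of $\mathcal T_i$ have diameter less than $1/L$ and lie in $\{|x|>\varrho_{i-1}\}$. Its other last balls lie in $\{|x|<\varrho_i\}$.

Consider a last ball of $\mathcal T_L$. If its ancestor in $\mathcal T_1$ is not outer, it lies in $\{|x|<\varrho_1\}$. Otherwise let $i$ be maximal such that its ancestor in $\mathcal T_i$ is outer. Then it lies in $\{\varrho_{i-1}<|x|\le\varrho_{i+1}\}$, and its radial projection to $\partial Z$ has diameter at most $2/L$. Move $\mathcal T_L$ by a radial homeomorphism that takes the radius $\varrho_i$ to $(i+1)/(L+2)$ for $0\le i\le L+1$. This fixes $\partial Z$, and afterwards all last balls have diameter at most $4/L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
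Start with a chart $g:\partial P\to\partial\Omega$ and $Z=\Omega$. Apply Lemma~\ref{lem:small} with $\eps=1$, then inside each last ball with $\eps=1/2$, and so on, each time prolonging to a common height. This gives a tower whose mesh tends to $0$.

Consider the compact space of sequences $(P_n)_{n\ge0}$ with $P_0=P$ and $P_{n+1}\in\nC_1(P_n)$. It is mapped continuously onto $P$ by $\bigcap_nP_n$ and onto $Z$ by $\bigcap_nZ_{P_n}$. Two sequences have the same image in $P$ exactly if their $n$-th terms meet for all $n$. By \eqref{eq:tower} this happens exactly if they have the same image in $Z$. So $P$ and $Z$ are homeomorphic, and the homeomorphism equals $g$ on $\partial P$. The induction on $k$ is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The bound $|\nS|\ge2^{m+1}-2$ is contained in Lemma~\ref{lem:nerve}. Assume equality. Each $x\in V$ lies in exactly one set $\B_\sigma\setminus\partial\B_\sigma$, namely for $\sigma=\{z\in\Lambda;\,x\in T+z\}$. By Proposition~\ref{prop:cell}, the sets $\B_\sigma$, $\sigma\in K$, are thus the closed cells of a locally finite regular cell decomposition of $V$. By Section~\ref{sec:nerve} the same holds for the polytopes $\Pi_\sigma$, with the same incidences.

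We define $H$ with $H(\Pi_\sigma)=\B_\sigma$ by induction on the dimension of the cells. The group $\Lambda$ acts freely on $K$. For one $\sigma$ in each orbit, extend the homeomorphism $\partial\Pi_\sigma\to\partial\B_\sigma$ already constructed by coning, and define $H$ on the rest of the orbit by translation. The result is a homeomorphism of $V$ that commutes with $\Lambda$ and maps $\Pi$ onto $T$. Returning to the original coordinates gives $H$ and $\iota$. Assertions (1) and (2) hold for $\Pi$, and hence for $T$. \qed

\section{Perspectives}\label{sec:persp}

Theorem~\ref{thm:main} gives a sufficient condition only. In the plane it is also necessary for the polynomials considered here \cite{LL}, and for $m=3$ a converse is conjectured in \cite{TZ2} up to sporadic cases.

\begin{problem}
Let $\chi$ satisfy (I) or (II). Can $T$ be a ball if it has more than $2^{m+1}-2$ neighbors?
\end{problem}

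The positivity of the weights $b_i$ is used in Lemma~\ref{lem:prism}, and this is why Corollary~\ref{cor:conj} relies on \cite{TZ2} for $A=1$. It would be of interest to treat equal consecutive coefficients in all dimensions, as well as further sign patterns. Finally, the construction in Lemma~\ref{lem:small} gives no modulus of continuity. The problem from \cite{TZ1} of finding a H\"older continuous homeomorphism from the sphere onto $\partial T$ is therefore not answered here.

\end{document}
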